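# Quiver Grassmannians of string algebras and tame algebras: beyond the Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poettering computed the Euler characteristics of quiver Grassmannians of tree and band modules. We show that every quiver Grassmannian of a complex string algebra is a disjoint union of tori, and that the numbers of tori are combinatorial. His count is therefore the value at $q=1$ of a counting polynomial. For two-coloured string algebras we obtain affine pavings and a closed formula for the Betti numbers. Finally, we prove that a finite-dimensional complex algebra is tame if and only if the Hodge–Deligne polynomials of all its quiver Grassmannians are of Tate type.

## 1. Introduction

### Known results

Let $\mathrm{Gr}_e(M)$ be the variety of submodules of $M$ with dimension vector $e$. Extending Cerulli Irelli [CI], Poettering [P, Theorem 1.2] proved that
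$$\chi(\mathrm{Gr}_e(\pi_*V))=\sum_{\pi(t)=e}\chi(\mathrm{Gr}_t(V))$$
when the winding $\pi:S\to Q$ is a tree or a band. He also gave a product formula for $\chi(\mathrm{Gr}_t(V))$ when $V$ is a band module of a cycle. Jun and Sistko [JS] repaired gaps in the proof and extended the count to windings of finite nice length; see also [JLV]. These results concern only $\chi$.

The best finer results I know are the following.

* Counting polynomials exist for Dynkin and extended Dynkin quivers (Caldero–Reineke [CR]).
* Affine pavings exist for indecomposable representations of these quivers (Cerulli Irelli–Esposito–Franzen–Reineke [CEFR], after [CE, LW]). They also exist for tree modules satisfying additional combinatorial hypotheses (Lorscheid [L1, L2]).
* Quiver Grassmannians detect the representation type of an acyclic quiver without relations (Lorscheid–Weist [LW], Ringel [R2]).
* With relations, Ringel [R1] showed that a wild algebra need not realize every projective variety. He asked for a class of varieties that occurs for all wild algebras but not for tame ones.

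### New results

The field $k$ is perfect and varieties are reduced. Modules are finite-dimensional except in §4.3.

Let $A=kQ/I$ be a string algebra. By [BR], every $A$-module has a *standard form* $M=\pi_*V$ with the following properties.

* The map $\pi:S\to Q$ is a winding, and $S$ is a disjoint union of lines (type $A$) and cycles (type $\tilde A$).
* All maps of $V$ are invertible, and $V$ is one-dimensional at each vertex of a line.
* The cycles spell primitive bands that are pairwise inequivalent under rotation and inversion. Thus all summands belonging to one band are collected on one cycle.

Call $M$ *split* if the monodromy of $V$ around each cycle has all its eigenvalues in $k$. This is automatic over $\mathbb C$. The *type* of a split module consists of $\pi$ and, for each cycle, the multiset of Jordan partitions belonging to the distinct eigenvalues. It records neither the field nor the eigenvalues.

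**Theorem A.** *Let $M$ be a split module over a string algebra. Then $\mathrm{Gr}_e(M)$ is a finite disjoint union of locally closed tori $\mathbb G_m^r$, and the number $c_r$ of tori of dimension $r$ depends only on $e$ and the type of $M$.*

Put $P_{M,e}(q)=\sum_r c_r(q-1)^r$. This polynomial gives the number of points when $k=\mathbb F_q$, and its value at $[\mathbb A^1]$ is the class in the Grothendieck ring of varieties. Poettering's theorem computes the single coefficient $c_0=\chi$.

Call a string algebra *two-coloured* if its arrows can be labelled $+$ and $-$ so that:

* at each vertex at most one arrow of each colour starts, and at most one of each colour ends;
* every path consisting of two arrows of different colours is zero.

Examples are the Gelfand–Ponomarev algebras $k[x,y]/(xy,x^a,y^b)$, Nakayama algebras, and hereditary algebras of types $A$ and $\tilde A$.

For such an algebra, traverse $S$ by following $+$ arrows forwards and $-$ arrows backwards. Each vertex then has at most one predecessor and at most one successor. Number the lines of $S$ as $1,\dots,r$. Define the *past* of $u\in S_0$, a sequence in the alphabet $0<1<\dots<r<\infty$, by
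$$\mathrm{past}(u)=\begin{cases}0\ \mathrm{past}(u')&\text{if there is a $+$ arrow }u'\to u,\\ \infty\ \mathrm{past}(u')&\text{if there is a $-$ arrow }u\to u',\\ jjj\cdots&\text{if $u$ is the first vertex of line }j.\end{cases}$$
Write $u<v$ if $\pi(u)=\pi(v)$ and the past of $u$ is lexicographically smaller than that of $v$.

Let $n_u=\dim V_u$, and let $t$ be a dimension vector of $S$ with $0\le t_u\le n_u$. Put $t_u^+=t_{u'}$ if there is a $+$ arrow $u\to u'$, and $t_u^+=n_u$ otherwise. Put $t_u^-=t_{u'}$ if there is a $-$ arrow $u'\to u$, and $t_u^-=0$ otherwise. Set
$$d(t)=\sum_{u<v}(t_u^+-t_u)(t_v-t_v^-).$$

**Theorem B.** *Let $M=\pi_*V$ be a split module over a two-coloured string algebra. Then*
$$P_{M,e}(q)=\sum_{\pi(t)=e}q^{d(t)}P_{V,t}(q).\tag{1}$$
*Suppose that each monodromy is a single Jordan block, as it is for every indecomposable module and every direct sum of string modules. Then*
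$$P_{M,e}(q)=\sum_{\pi(t)=e}q^{d(t)}\prod_{u\in S_0}\binom{n_u-t_u}{t_u^+-t_u}_q\binom{t_u}{t_u^-}_q.\tag{2}$$
*In that case, over $\mathbb C$, the variety $\mathrm{Gr}_e(M)$ has an affine paving, its odd cohomology vanishes, and (2) equals $\sum_j b_{2j}q^j$.*

At $q=1$ these formulas give both parts of Poettering's theorem for these algebras.

For a complex variety $Z$, let $E(Z)\in\mathbb Z[z_1,z_2]$ be its compactly supported Hodge–Deligne polynomial. Put $L=z_1z_2$.

**Theorem C.** *A finite-dimensional algebra $A=\mathbb CQ/I$, with $I$ admissible, is tame (including representation-finite) if and only if $E(\mathrm{Gr}_e(M))\in\mathbb Z[L]$ for all $M$ and $e$.*

This answers Ringel's question in the following sense: every wild algebra realizes some variety with $E\notin\mathbb Z[L]$, and no tame algebra realizes any.

The remaining case of Poettering's theorem, that of arbitrary tree modules, has no polynomial refinement.

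**Proposition D.** *There are a tree $\pi:S\to Q$ and a dimension vector $e$ such that, for the associated tree module $M$, the number $|\mathrm{Gr}_e(M)(\mathbb F_q)|$ is not a polynomial in $q$.*

I do not know whether affine pavings exist for all string algebras.

## 2. Proof of Theorem A

Following [LL], call a variety *torified* if it is a finite disjoint union of locally closed split tori. Its *polynomial* is $\sum c_r(q-1)^r$. Affine spaces are torified, and so are products of torified varieties.

We use two facts throughout. Vector bundles on $\mathbb G_m^a\times\mathbb A^b$ are trivial [Sw]. Over a reduced base, sums, intersections, images and preimages of subbundles are subbundles whenever their fibre dimensions are constant.

### 2.1. Two lemmas

The first lemma is a version of Deodhar's decomposition [De].

**Lemma 1.** *Let $H,H'$ be complete flags in a vector space. Consider sequences of subspaces $(U_0,\dots,U_m)$ with all $\dim U_j$ and $\dim(U_{j-1}\cap U_j)$ prescribed. Require $U_0$ to lie in a prescribed union of Schubert cells for $H$, and $U_m$ in a prescribed union of Schubert cells for $H'$. This variety is torified. Its polynomial depends only on the prescriptions and the relative position of $H$ and $H'$.*

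*Proof.* Put $H^{-1}=H$. Let $H^j$ be the complete flag formed by the intersections and sums of $U_j$ with the members of $H^{j-1}$. The condition on $U_j$, given its predecessors, is a union of Schubert cells for $H^{j-1}$. On each cell, $U_j\mapsto H^j$ is an isomorphism onto the variety of flags in one relative position to $H^{j-1}$, and this also holds in families. The final condition on $U_m$ depends only on the relative position of $H^m$ and $H'$.

So our variety is a disjoint union of varieties of sequences of complete flags from $H$ to $H'$ with prescribed consecutive relative positions. By choosing reduced words, we may assume that the sequences are $H=H_0,H_1,\dots,H_N=H'$, where the position of $H_{j-1},H_j$ is a simple reflection $s_j$.

Stratify by the positions $w_j$ of $H_j$ relative to $H$, where $w_0=1$. Choose $H_{N-1},H_{N-2},\dots$ successively. The flags equal or $s_j$-adjacent to $H_j$ form a projective line. Exactly one point of this line has the shorter of the positions $w_j,w_js_j$, and all other points have the longer one. Hence $H_{j-1}$ ranges over the empty set, a point, the line minus one point, or the line minus two points. Which case occurs depends only on $w_{j-1},w_j,s_j$.

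Over a torus $T$ of previous choices, these points are disjoint sections of a trivial $\mathbb P^1$-bundle. We therefore obtain $\emptyset$, $T$, $T\times\mathbb A^1$ or $T\times\mathbb G_m$. Induction finishes the proof. ∎

Let $W$ have two increasing filtrations $F,G$. Choose a decomposition $W=\bigoplus W_{ab}$ splitting both, and bases of the $W_{ab}$. Then $\mathrm{gr}^F_aW=\bigoplus_bW_{ab}$ is filtered by $G$, and $\mathrm{gr}^G_bW=\bigoplus_aW_{ab}$ is filtered by $F$.

**Lemma 2.** *Let $X_a\subseteq\mathrm{gr}^F_aW$ and $Y_b\subseteq\mathrm{gr}^G_bW$ be families of subspaces over a torus $T$, with graded pieces $X_{ab},Y_{ab}\subseteq W_{ab}$. Suppose the dimensions of $X_{ab}$, $Y_{ab}$ and $X_{ab}\cap Y_{ab}$ are constant. Then a family of automorphisms of $(W,F,G)$ over $T$ carries all $X_a,Y_b$ to constant coordinate subspaces depending only on these dimensions.*

*Proof.* Bundles on $T$ are trivial and their extensions split. So an automorphism of each $W_{ab}$ over $T$ makes $X_{ab},Y_{ab}$ a standard coordinate pair.

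Lift each basis vector of $X_{ab}$ to a section of $X_a$ by adding terms in the $W_{ab'}$ with $b'<b$. Let $g$ send these basis vectors to their lifts and fix all other basis vectors. Then $g$ preserves $F$ and $G$ and is the identity on $\mathrm{gr}^GW$. Thus $g^{-1}$ carries every $X_a$ to $\bigoplus_bX_{ab}$ and does not move the $Y_b$. Now do the same with $F$ and $G$ exchanged. ∎

### 2.2. Systems and derived systems

A *system* $\mathcal W$ consists of the following data.

* Finitely many vector spaces, each with two filtrations, called its *sides*. The nonzero successive quotients of these filtrations are the *pieces*.
* Some disjoint pairs of pieces, with an isomorphism between the two members of each pair. These are the *links*.

Systems are essentially representations of bunches of chains, as in the theory of matrix problems.

A *configuration* chooses two subspaces of each space, one for each side. Each chosen subspace induces a subspace in every piece of its own side. The *profile* of a configuration records:

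* the dimensions of all induced subspaces;
* for each space, the dimension of the intersection of its two subspaces;
* for each link, the dimension of the intersection of its two induced subspaces.

Let $C(\mathcal W,\nu)$ be the variety of configurations with profile $\nu$.

Define the *derived system* $\mathcal W'$ as follows. It has one space for each link, obtained by identifying the two linked pieces. Each of these two pieces inherits a filtration from the opposite side of the space it comes from. These are the two sides of the new space.

The new pieces are therefore bigraded pieces $W_{ab}$ of the old spaces. If both $\mathrm{gr}^F_aW$ and $\mathrm{gr}^G_bW$ belong to links, then a nonzero $W_{ab}$ occurs twice as a new piece, and we link the two occurrences. There are no other links.

**Lemma 3.** *If all $C(\mathcal W',\nu')$ are torified, then so are all $C(\mathcal W,\nu)$. Their polynomials are determined by those for $\mathcal W'$, the pattern of links, and the numbers $\dim W_{ab}$.*

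*Proof.* The subspaces induced in the linked pieces form a configuration of $\mathcal W'$. Stratify $C(\mathcal W,\nu)$ by its profile $\nu'$. Only those $\nu'$ occur for which the dimensions of the two subspaces of each new space, and of their intersection, agree with $\nu$. Fix such a $\nu'$ and a torus $T\subseteq C(\mathcal W',\nu')$.

Over $T$, the remaining choices in the different spaces $W$ are independent. In each $W$ we choose a pair $(U,U')$ with prescribed $\dim(U\cap U')$. For linked pieces we require $\mathrm{gr}^F_aU=X_a$ and $\mathrm{gr}^G_bU'=Y_b$, where $X_a,Y_b$ are given by the point of $T$. For unlinked pieces only the dimensions are prescribed.

Apply Lemma 2, using zero subspaces in the unlinked pieces. Its hypothesis holds because $\nu'$ is fixed. It makes the $X_a,Y_b$ constant, so the preimage of $T$ is $T\times\prod_WZ_W$, where $Z_W$ is the variety of pairs for the constant data.

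Choose a coordinate flag $H$ refining $F$ and passing through the preimage of each $X_a$. Choose $H'$ similarly for $G$ and the $Y_b$. The conditions on $U$ and on $U'$ define unions of Schubert cells for $H$ and $H'$, respectively. Lemma 1 now applies to $Z_W$. ∎

### 2.3. The system of a module

At a vertex $i$ of a string algebra, denote the incoming arrows by $\alpha_1,\alpha_2$ and the outgoing arrows by $\beta_1,\beta_2$, with missing arrows read as zero maps. The axioms allow a numbering with $\beta_1\alpha_1=\beta_2\alpha_2=0$.

The system $\mathcal W(M)$ has spaces $M_i$, with sides
$$0\subseteq\operatorname{im}\alpha_\sigma\subseteq\ker\beta_\sigma\subseteq M_i\qquad(\sigma=1,2).$$
Each arrow $\gamma:i\to j$ acting nontrivially gives a link $M_i/\ker\gamma\cong\operatorname{im}\gamma$.

A submodule is a configuration in which the two subspaces of each $M_i$ agree and the appropriate inclusion holds across each link. These conditions depend only on the profile. Hence $\mathrm{Gr}_e(M)$ is a disjoint union of varieties $C(\mathcal W(M),\nu)$.

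This construction and the next lemma use only the numbering of the arrows and the standard form. They also apply to any endomorphism $N$, viewed as a representation of the one-loop quiver with $\alpha_1=\beta_2=N$. Its nilpotent Jordan blocks are the lines, and its invertible part lies on a cycle of length one.

Call a connected system *cyclic* if every side has just one piece and every piece is linked. Composing the links defines its monodromy.

**Lemma 4.** *For large $n$, the $n$-th derived system of $\mathcal W(M)$ is a disjoint union of cyclic systems, one for each cycle of $S$, with the same monodromy up to conjugacy and inversion. The link patterns and bigraded dimensions of all derived systems depend only on $\pi$ and $\underline{\dim}\,V$.*

*Proof.* Each vertex of $S$ has at most one arrow on each side, because $\beta_\sigma\alpha_\sigma=0$. A non-backtracking walk in $S$ spells a reduced word in $Q$. Along such a walk $p$, identify all the spaces $V_u$ with one space $V_p$.

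We claim that, for $n\ge1$, the $n$-th derived system has the following description.

* There is one space $W_w=\bigoplus_{p\text{ spells }w}V_p$ for each occurring word $w$ of length $n$, taken up to inversion.
* Its sides correspond to the two ends of $w$. A side sorts the walks according to whether they continue past that end by an incoming arrow, do not continue, or continue by an outgoing arrow.
* The first and third kinds of pieces are the spaces $W_{w'}$ with $w'$ of length $n+1$. Each occurs twice, by deleting the first or the last letter of $w'$, and the two occurrences are linked.

For $n=1$ this follows from the definitions. For the induction step, consider the piece $W_{wc}$ of the right side of $W_w$. The filtration it inherits from the left side sorts walks by their continuation at the left end of $wc$. Its other occurrence gives the right end. The bigraded pieces that become linked are the $W_{c'wc}$. This proves the claim.

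For large $n$ all walks lie on cycles. Distinct long walks spell distinct words, because the bands are primitive and inequivalent, and a nontrivial cyclically reduced word is not a rotation of its inverse. So each $W_w$ has a single summand, and the lemma follows. ∎

### 2.4. Completion of the proof

By Lemmas 3 and 4, it suffices to treat a cyclic system with split monodromy $\varphi\in GL(W)$. We show that its configuration varieties are torified, with polynomials depending only on the profile and the multiset of Jordan partitions of $\varphi$. We use induction on $\dim W$.

A configuration is a sequence $(U_0,\dots,U_m)$ of subspaces of $W$ with $U_m=\varphi U_0$, with prescribed dimensions and prescribed dimensions of consecutive intersections. Map it to $U_0$, and stratify the target into the varieties
$$Y_{r,j}=\{U:\dim U=r,\ \dim(U+\varphi U)=j\}.$$
Over a torus in $Y_{r,j}$, Lemma 2 with trivial filtrations makes the pair $(U,\varphi U)$ constant. Lemma 1 torifies the variety of sequences with these fixed ends. So it suffices to torify $Y_{r,j}$.

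Choose an eigenvalue $\lambda$ and put $N=\varphi-\lambda$. Then $U+\varphi U=U+NU$, and
$$\dim(U+NU)=\dim U+\dim NU-\dim\big(NU\cap(U\cap\operatorname{im}N)\big).$$
Thus $Y_{r,j}$ is a disjoint union of configuration varieties of the system of the one-loop representation $(W,N)$. By Lemma 4, its high derived systems are empty or cyclic, with monodromy the invertible part of $N$. That part is split and has smaller dimension. Its Jordan partitions are those of $\varphi$ with one removed. The induction hypothesis and Lemma 3 finish the proof of Theorem A. ∎

## 3. Proof of Theorem B

The order by pasts refines the functorial filtration of Gelfand and Ponomarev [GP]. Distinct vertices in a fibre of $\pi$ have distinct pasts. This is clear for vertices on lines. On cycles, the past and the vertex $\pi(u)$ determine the infinite word leading to $u$, which determines $u$ because the bands are primitive and inequivalent.

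Let $x$ and $y$ be the sums of the $+$ arrows and of the $-$ arrows, so that $xy=yx=0$. For a finite word $p$ in our alphabet, let $M_p$ be the sum of the $V_u$ whose past begins with $p$. Filter $M_p=\bigoplus_cM_{pc}$ by increasing $c$. By construction,
$$x:M_p\twoheadrightarrow M_{0p},\qquad y:M_{\infty p}\hookrightarrow M_p,$$
and both maps respect the decompositions by the next letter.

All subspaces below are $Q_0$-graded. A family $(U_p\subseteq M_p)_{|p|=n}$ induces subspaces $U_{p'}\subseteq M_{p'}$ for all longer words, by repeatedly taking associated graded spaces. Eventually it induces a subspace of each $V_u$. Fix the dimensions $t_u$ of these subspaces. Let $X_n$ be the variety of such families that satisfy
$$A_p:=y(U_{\infty p})\ \subseteq\ U_p\ \subseteq\ B_p:=M_p\cap x^{-1}(U_{0p})\qquad(|p|=n).\tag{3}$$

For $n=0$, condition (3) says that $yU\subseteq U$ and $xU\subseteq U$. So $X_0$ is a stratum $X(t)$ of $\mathrm{Gr}_{\pi(t)}(M)$. For large $n$, each nonzero vertex component of $M_p$ is a single $V_u$, so $X_n=\mathrm{Gr}_t(V)$.

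Now fix a family at level $n+1$. It determines $A_p$ and $B_p$ for $|p|=n$, and $A_p\subseteq B_p$ because $xy=0$. Since $y$ is graded and injective, $\mathrm{gr}_cA_p=A_{pc}$. Since $x$ is graded and surjective, $\mathrm{gr}_cB_p=B_{pc}$.

Consequently, a subspace $U_p$ between $A_p$ and $B_p$ with the given graded pieces exists if and only if $A_{pc}\subseteq U_{pc}\subseteq B_{pc}$ for all $c$. This is (3) at level $n+1$. So taking associated graded spaces defines a surjection $X_n\to X_{n+1}$.

Its fibre consists of the families of subspaces of the filtered spaces $B_p/A_p$ with prescribed associated graded. Over an affine subvariety of $X_{n+1}$, split the filtrations and choose complements to the prescribed subbundles. Writing the subspaces as graphs identifies the preimage with the vector bundle
$$\bigoplus_{|p|=n}\ \bigoplus_{i\in Q_0}\ \bigoplus_{c<c'}\operatorname{Hom}\big((U_{pc'}/A_{pc'})_i,\ (B_{pc}/U_{pc})_i\big).$$
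Its rank is the sum of $(t_u^+-t_u)(t_v-t_v^-)$ over the pairs $u<v$ whose pasts first differ in place $n+1$. Summing over $n$ gives $d(t)$.

It follows that the preimage in $X(t)$ of any subvariety $Y\cong\mathbb G_m^a\times\mathbb A^b$ of $\mathrm{Gr}_t(V)$ is isomorphic to $Y\times\mathbb A^{d(t)}$. This proves (1).

To prove (2), we compute $P_{V,t}$ on each component of $S$. On a line it is $1$ if the support of $t$ is closed under arrows and $0$ otherwise. This agrees with the product in (2).

Consider a cycle whose monodromy $\varphi$ is one Jordan block of size $n$. By Theorem A we may count over finite fields. Fix a vertex $u$ of the cycle. The number of points is the trace of $\varphi K$ on the space of complex functions on $\mathrm{Gr}(t_u,\mathbb F_q^n)$. Here $K$ is the composite of the incidence operators around the cycle, and it commutes with $GL_n(\mathbb F_q)$.

By [St], the functions on $\mathrm{Gr}(s,\mathbb F_q^n)$ form the representation $\bigoplus_{j\le\min(s,n-s)}\rho_j$, where the $\rho_j$ are distinct irreducible representations and $\rho_0$ is trivial. Thus $K$ is scalar on each $\rho_j$. Since $\varphi$ fixes exactly one subspace of each dimension, its trace on $\rho_j$ is zero for $j\ge1$.

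The count is therefore the eigenvalue of $K$ on constant functions. Traversing a $+$ arrow from $u$ contributes $\binom{n-t_u}{t_u^+-t_u}_q$. Traversing a $-$ arrow backwards from $u$ contributes $\binom{t_u}{t_u^-}_q$. This proves (2).

Finally let $k=\mathbb C$. Quiver Grassmannians of indecomposable representations of acyclic quivers of type $\tilde A$ have affine pavings [CEFR]. Hence $\mathrm{Gr}_t(V)$ has one, and so does $X(t)$. The $X(t)$ are the intersections of $\mathrm{Gr}_e(M)$ with the orbits of a parabolic subgroup of $\prod_iGL(M_i)$. They can therefore be ordered so that all initial unions are closed. This gives the paving and the statements on cohomology. ∎

## 4. Proof of Theorem C

The polynomial $E$ is additive on constructible sets and multiplicative in Zariski locally trivial fibrations. A morphism all of whose fibres are isomorphic to $\mathbb A^b$ multiplies it by $L^b$. Call an element of $\mathbb Q(z_1,z_2)$ *Tate* if it lies in $\mathbb Q(L)$. For $E(Z)$ this is equivalent to $E(Z)\in\mathbb Z[L]$.

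### 4.1. Reduction to Hom-strata

Let $R_d$ be the variety of $A$-module structures on a fixed graded space of dimension vector $d$, and let $G_d=\prod_iGL_{d_i}$. Write $\hom=\dim\operatorname{Hom}_A$. A *Hom-stratum* is a locally closed set of the form
$$\Sigma_h=\{X\in R_d:\hom(M_j,X)=h_j\text{ for }j=1,\dots,r\},$$
for some modules $M_1,\dots,M_r$. Put
$$\Psi_d(M)=E\big(\{(X,f):X\in R_d,\ f\in\operatorname{Hom}_A(M,X)\}\big).$$

**Lemma 5.** *The following are equivalent:*

1. *all $E(\mathrm{Gr}_e(M))$ are Tate;*
2. *all $\Psi_d(M)$ are Tate;*
3. *$E(\Sigma)$ is Tate for every Hom-stratum $\Sigma$.*

*Proof.* We use P. Hall's Möbius inversion. Let $P_c$ be the projective module whose top has dimension vector $c$. Put $\mu_c=\prod_i(-1)^{c_i}L^{c_i(c_i-1)/2}$ and $\binom dc_L=\prod_i\binom{d_i}{c_i}_L$. We claim that
$$E(G_d)\,E(\mathrm{Gr}_{\underline{\dim}M-d}(M))=\sum_{0\le c\le d}\mu_c\binom dc_L\Psi_{d-c}(M\oplus\operatorname{rad}P_c).\tag{4}$$

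Let $Z_c$ consist of the triples $(X,f,X')$, where $X'$ is a graded subspace of codimension $c$ containing $\operatorname{rad}X+\operatorname{im}f$. Let $s$ be the dimension vector of $X/(\operatorname{rad}X+\operatorname{im}f)$. Where $s$ is constant, forgetting $X'$ is a Grassmann bundle whose fibre has polynomial $\binom sc_L$.

The $q$-binomial theorem gives $\sum_c\mu_c\binom sc_L=\delta_{s,0}$. So $\sum_c\mu_cE(Z_c)$ is the polynomial of the variety of pairs $(X,f)$ with $f$ surjective. That variety is a principal $G_d$-bundle over the quiver Grassmannian, which gives the left side of (4).

Now fix the subspace $X'$ instead. The remaining data are a module structure on $X'$, a map $M\to X'$, and the action of $\operatorname{rad}A$ on a fixed complement. The last datum is exactly a homomorphism $\operatorname{rad}P_c\to X'$. This gives the right side of (4).

The term $c=0$ in (4) is $\Psi_d(M)$. Hence 1 and 2 are equivalent, by induction on $d$. Finally,
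$$\Psi_d\Big(\bigoplus_jM_j^{m_j}\Big)=\sum_hL^{\sum_jm_jh_j}E(\Sigma_h).$$
Varying the $m_j$ and inverting a Vandermonde matrix shows that 2 and 3 are equivalent. ∎

### 4.2. Tame algebras

We use the following part of the main theorem of Bautista, Drozd, Zeng and Zhang [BDZZ], which builds on [CB1].

*Let $A$ be tame and $m\ge1$. There are finitely many modules $N_j$, algebras $\Gamma_i=\mathbb C[\tau,1/f_i]$, and $A$–$\Gamma_i$-bimodules $T_i$, free of finite rank over $\Gamma_i$, with the following properties. Write $T_i(\lambda,r)=T_i\otimes\Gamma_i/(\tau-\lambda)^r$ for $f_i(\lambda)\ne0$.*

* *(T1) The $N_j$ and $T_i(\lambda,r)$ of dimension at most $m$ list the indecomposable modules of dimension at most $m$, each once.*
* *(T2) There are integers $h_{ij}$ such that these modules satisfy*
$$\hom(T_i(\lambda,r),T_j(\mu,s))=rs\,h_{ij}+\delta_{ij}\delta_{\lambda\mu}\min(r,s).$$

Fix $M$ and $d$, and take $m\ge\sum d_i$. We show that $\Psi_d(M)$ is Tate.

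For a fixed module $N$, the space $\operatorname{Hom}_A(N,T_i\otimes Y)$ is the kernel of a fixed matrix over $\Gamma_i$ evaluated on $Y$. The dual of $\operatorname{Hom}_A(T_i\otimes Y,N)$ is $(N^*\otimes_AT_i)\otimes_{\Gamma_i}Y$. By the Smith normal form, both dimensions become proportional to $\dim Y$ after localizing $\Gamma_i$ further.

Perform this localization for $M$ and for all the $N_j$. Add the finitely many discarded indecomposables of dimension at most $m$ to the list of the $N_j$. By (T2), they have the same proportionality property.

Fix multiplicities $a_j$ and dimensions $n_i$. Let $\mathcal Y$ be the variety of tuples $Y=(Y_i)$, where $Y_i$ is a $\Gamma_i$-module structure on $\mathbb C^{n_i}$. Put
$$\Theta(Y)=\bigoplus_jN_j^{a_j}\oplus\bigoplus_iT_i\otimes Y_i.$$
Consider those $(a,n)$ for which $\Theta(Y)$ has dimension vector $d$. After choosing bases, $\Theta:\mathcal Y\to R_d$ is a morphism, equivariant for the subgroup $H=\prod GL_{a_j}\times\prod GL_{n_i}$ of $G_d$.

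By (T1), the finitely many constructible sets $\mathcal X=G_d\,\Theta(\mathcal Y)$ partition $R_d$. The function $\hom(M,-)$ is constant on each of them. It remains to show that $E(\mathcal X)$ is Tate.

Consider $G_d\times^H\mathcal Y\to\mathcal X$. By (T1), its fibre over $\Theta(Y)$ is $B^\times/B_0^\times$, where
$$B=\operatorname{End}_A\Theta(Y)\ \supseteq\ B_0=\prod_j\mathrm{Mat}_{a_j}(\mathbb C)\times\prod_i\operatorname{End}_{\Gamma_i}Y_i.$$
Again by (T1), $B_0$ surjects onto $B/\operatorname{rad}B$. So the unipotent group $1+\operatorname{rad}B$ acts transitively on the fibre, which is therefore an affine space. Its dimension $b=\dim B-\dim B_0$ is independent of $Y$, by (T2) and proportionality. Principal $H$-bundles are Zariski locally trivial, so
$$E(\mathcal X)=L^{-b}E(G_d)E(\mathcal Y)/E(H).$$

Finally we show that $E(\mathcal Y)$ is Tate. For a nonzero polynomial $f$, put
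$$y_f(s)=\sum_n\frac{E(\{g\in\mathrm{Mat}_n:f(g)\text{ invertible}\})}{E(GL_n)}s^n.$$
Let $\nu(s)$ be the analogous series for nilpotent matrices. If $f$ has $\ell$ distinct roots, primary decomposition gives $y_1=y_f\,\nu^\ell$. The series $y_1$ and $y_\tau=1/(1-s)$ have Tate coefficients. Hence so does $\nu$, and then so does every $y_f$.

By Lemma 5, this proves the tame direction.

### 4.3. Wild algebras

We use Drozd's theorem [Dr] in its form for arbitrary modules [CB1, BSZ].

*If $A$ is not tame, there is an $A$–$\mathbb C\langle x,y\rangle$-bimodule $T$, free of finite rank over $\mathbb C\langle x,y\rangle$, such that $T\otimes-$ preserves indecomposability of all modules, including infinite-dimensional ones.*

We also use that an indecomposable module of finite length over its endomorphism ring has a local endomorphism ring [CB2]. The next lemma is in the spirit of Crawley-Boevey's theory of characters [CB2].

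**Lemma 6.** *Let $K,K'$ be extension fields of $\mathbb C$. Let $X$ be an $A\otimes K$-module and $X'$ an $A\otimes K'$-module, each of finite dimension $N$ over its field. Suppose that $X$ is indecomposable over $A$, and that*
$$\dim_K\operatorname{Hom}_A(M,X)=\dim_{K'}\operatorname{Hom}_A(M,X')$$
*for all finite-dimensional $A$-modules $M$. Then $K$ embeds over $\mathbb C$ in an extension of $K'$ of degree at most $N$.*

*Proof.* We first show that for each $0\ne v\in X$ there is an $A$-map $f:X\to X'$ with $f(v)\ne0$.

Let $M\subseteq X$ be a finite-dimensional $A$-submodule containing $v$. Evaluation at $v$ on $\operatorname{Hom}_A(M,X')$ has kernel $\operatorname{Hom}_A(M/Av,X')$. So its image has the same dimension as the corresponding image in $X$, which is nonzero. These images decrease as $M$ grows, and therefore contain a common vector $v'\ne0$.

The sets $\{f:M\to X'\mid f(v)=v'\}$ form a directed inverse system of nonempty finite-dimensional affine $K'$-spaces. Its limit is nonempty by linear compactness, which proves the assertion. By the same argument, each nonzero element of $X'$ survives under some $A$-map to $X$.

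The ring $\operatorname{End}_AX$ contains $K$, so $X$ has finite length over it. Hence this ring is local, and we can choose $v\ne0$ killed by its radical $J$. Put
$$W=\{f(v):f\in\operatorname{Hom}_A(X,X')\}.$$
This is a nonzero $K'$-subspace of $X'$.

Suppose $f(v)=0$, and let $\lambda\in K$. For every $g:X'\to X$, the map $gf$ is not invertible. Thus $gf\lambda\in J$ and $gf(\lambda v)=0$. Since this holds for every $g$, we get $f(\lambda v)=0$.

Therefore $\lambda\cdot f(v)=f(\lambda v)$ is well defined, and makes $W$ a module over $K\otimes_{\mathbb C}K'$. A simple submodule is isomorphic to a residue field of this ring. That field contains $K$ and has degree at most $N$ over $K'$. ∎

Let $A$ be wild, and let $N$ be the rank of $T$. Choose a smooth projective plane curve $C$ of degree $N+2$. By Max Noether's theorem its gonality is $N+1$.

The affine coordinates make $K=\mathbb C(C)$ a $\mathbb C\langle x,y\rangle$-module. Its endomorphism ring is $K$, so it is indecomposable. Hence $X=T\otimes K$ is indecomposable over $A$. It has dimension $N$ over $K$, and it determines a scheme-theoretic point $\xi_0$ of some $R_d$.

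Hom-strata are defined by rank conditions on matrices of regular functions, so we may regard them as locally closed subsets of the scheme $R_d$. A point $\xi$ carries a module $X_\xi$, whose Hom dimensions are measured over the residue field $\kappa(\xi)$.

Among the Hom-strata containing $\xi_0$, choose $\Sigma$ with minimal closure. For any $M$, adding the condition $\hom(M,X_\xi)=\hom(M,X_{\xi_0})$ gives a locally closed subset with the same closure. That subset contains every generic point of $\Sigma$. Thus every generic point $\xi$ of $\Sigma$ has the same Hom dimensions as $X$, for all $M$.

Let $Y$ be a smooth projective model of the component with generic point $\xi$. By Lemma 6, there is a generically finite cover of $Y$, of some degree $m\le N$, that dominates $C$. Send a general point of $Y$ to the sum of the images of its $m$ preimages. This defines a nonconstant rational map $Y\dashrightarrow\operatorname{Sym}^mC$.

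The Abel–Jacobi map on $\operatorname{Sym}^mC$ is injective, because $m$ is less than the gonality. So $Y$ has a nonconstant map to an abelian variety, and $h^{1,0}(Y)>0$.

Put $n=\dim\Sigma$. The polynomial $E$ of a variety of dimension less than $n$ has degree less than $n$ in $z_1$. Hence the coefficient of $z_1^nz_2^{n-1}$ in $E(\Sigma)$ is
$$-\sum_Yh^{n,n-1}(Y)=-\sum_Yh^{1,0}(Y)<0,$$
where $Y$ runs over models of the $n$-dimensional components. So $E(\Sigma)$ is not Tate. By Lemma 5, some $E(\mathrm{Gr}_e(M))$ is not Tate. This completes the proof of Theorem C. ∎

## 5. Proof of Proposition D

Let $I_1,\dots,I_m$ be nonempty subsets of $\{1,\dots,7\}$, with repetitions allowed. Let $Q$ have vertices $\omega,c,1,\dots,m$, seven arrows $\omega\to c$, and one arrow $c\to j$ for each $j$.

Let $S$ be the tree with arrows $\omega\to c_a$ for $1\le a\le7$, and $c_a\to j_a$ for $a\in I_j$. Map $\omega\to c_a$ to the $a$-th arrow $\omega\to c$, and map $c_a\to j_a$ to $c\to j$. This is a winding. In the associated tree module, the arrow $c\to j$ acts as the coordinate projection $k^7\to k^{I_j}$.

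Take $e_\omega=0$, $e_c=3$ and $e_j=|I_j|-1$. Write $r_U(I)$ for the dimension of the projection of $U$ to $k^I$, and put $[s]=(q^s-1)/(q-1)$. Counting hyperplanes gives
$$|\mathrm{Gr}_e(M)(\mathbb F_q)|=\sum_{U\in\mathrm{Gr}(3,\mathbb F_q^7)}\ \prod_{j=1}^m\big[\,|I_j|-r_U(I_j)\,\big].$$

The numbers $[0],\dots,[7]$ are distinct. By Lagrange interpolation, the number of $U$ with a given rank function $r_U$ is a $\mathbb Q(q)$-linear combination of finitely many of these counts. If all the counts were polynomials, that number would be a rational function of $q$.

For the rank function of the Fano matroid, however, the number is zero for all odd $q$ and nonzero for all even $q$. So at least one of the counts is not a polynomial. ∎
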